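\documentclass{amsart}

\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Sk}{\mathcal{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}

\title[The kernel of the quantum Frobenius]{The kernel of the quantum Frobenius for $SL_3$ skein modules of 3-manifolds}
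\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Higgins constructed a Frobenius map for the $SL_3$ skein module of an oriented 3-manifold at a root of unity, which is injective for thickened punctured surfaces. We study its kernel for compact 3-manifolds. When the order of the root of unity is a power of a large prime, we show that the kernel vanishes on every component of the character variety attaining Thurston's dimension bound. For a closed manifold, the map is an isomorphism, integrally and for all large primes, exactly when the character scheme is finite and reduced. On the other hand, for every order $N>1$ coprime to $6$ the map fails to be injective for some closed hyperbolic manifold, and it is identically zero for a connected sum of two lens spaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $SL_3$ skein module of an oriented 3-manifold $M$ is spanned by trivalent webs in $M$, modulo relations found by Kuperberg \cite{Kup96} which depend on a parameter $q^{1/3}$. Sikora \cite{Sik01,Sik05} showed that at $q^{1/3}=1$ it is the coordinate ring $\Sk_1(M)$ of the scheme $X(M)$ of $SL_3(\C)$ characters of $\pi_1M$. When $q^{1/3}$ is a root of unity $\zeta$, the skein module $\Sk_\zeta(M)$ is tied to the same scheme by a Frobenius map.

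The first such map was the Chebyshev homomorphism of Bonahon-Wong \cite{BW16} for $SL_2$. Bonahon-Higgins \cite{BH23} found the threading polynomials that replace Chebyshev polynomials in higher rank. Higgins \cite{Hig24} then proved that, when $\zeta$ has order $N$ coprime to $6$, threading the power sum $P^{(N)}$ along links defines a homomorphism
\begin{equation*}
F_M:\Sk_1(M)\rightarrow \Sk_\zeta(M)
\end{equation*}
for every $M$. For a thickened punctured surface it agrees with the map of \cite{Hig23} and is injective. Kim-L\^e-Wang \cite{KLW25} have since treated $SL_n$ and all roots of unity for marked 3-manifolds, with injectivity for surfaces with boundary. Centers of higher rank skein algebras are studied in \cite{KW24} for punctured surfaces and in \cite{Div26} for closed ones.

Much less is known about $F_M$ when $M$ is not a thickened surface. Higgins expected that it is not always injective, in analogy with an $SL_2$ example of Costantino-L\^e \cite{CL22}. In this paper we extend the injectivity statement of his theorem to a large class of 3-manifolds and characters, and we confirm his expectation by examples which show that our restrictions cannot simply be dropped.

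\subsection{Main results}

Let $G=SL_3(\C)$. Unless we say otherwise, $M$ is a compact connected oriented 3-manifold with no sphere in its boundary, and $n_T$ is the number of its boundary tori. A matrix in $G$ is \emph{regular} if its minimal polynomial has degree $3$.

\begin{definition}\label{tight}
A semisimple representation $\rho:\pi_1M\to G$, or its character, is \emph{tight} if every boundary torus contains a simple closed curve with regular holonomy, and
\begin{equation*}
\dim_\rho \Hom(\pi_1M,G)\leq \dim (G\cdot\rho)+2n_T-8\chi(M).
\end{equation*}
\end{definition}

The opposite inequality is the $SL_3$ form of Thurston's lower bound \cite{Thu79}, so tight means that the bound is attained. No smoothness or irreducibility is required. If $M$ is closed, then all isolated irreducible characters are tight, and so are all semisimple $\rho$ with $H^1(M;\Ad\rho)=0$.

\begin{theorem}\label{intro A}(Theorem \ref{kernel})
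For all but finitely many primes $p$, and for $\zeta\in\C$ of any order $N=p^k>1$, each element of $\ker F_M$ vanishes on every irreducible component of $X(M)$ that contains a tight character. If all components contain one, then the kernel is nilpotent, and if moreover $X(M)$ is reduced, then $F_M$ is injective.
\end{theorem}

The theorem applies to the geometric component of every hyperbolic 3-manifold of finite volume, closed or cusped (Corollary \ref{hyperbolic}). For closed manifolds we can also say when $F_M$ identifies the two skein modules.

\begin{theorem}\label{intro B}(Theorem \ref{isomorphism})
For closed $M$ the following are equivalent.
\begin{enumerate}
\item The scheme $X(M)$ is finite and reduced.
\item For all but finitely many primes $p$, and $\zeta$ of any order $p^k>1$, the map $F_M$ is an isomorphism over $\Z_{(p)}[\zeta]$.
\item For infinitely many primes $p$ there is a $\zeta$ of order $p^k>1$ such that $F_M$ is surjective over $\Z_{(p)}[\zeta]$.
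\end{enumerate}
\end{theorem}

In that case $F_M$ is an isomorphism over $\C$ too, so $\dim\Sk_\zeta(M)$ is the number of characters. The next theorem goes in the other direction.

\begin{theorem}\label{intro C}(Theorems \ref{sum}, \ref{zero} and \ref{hyperbolic example})
Let $\zeta\in\C$ have order $N>1$ coprime to $6$.
\begin{enumerate}
\item If $\pi_1M_1$ and $\pi_1M_2$ both have a semisimple representation in $G$ with noncentral image, then $\ker F_{M_1\#M_2}$ contains an element which is not nilpotent.
\item For $M=L(3N,2)\#L(3N,2)$ the empty web is zero in $\Sk_\zeta(M)$, and $F_M=0$.
\item There is a closed hyperbolic $M$ such that $\ker F_M$ contains the idempotent of a tight, isolated and reduced point of $X(M)$.
\end{enumerate}
\end{theorem}

Part (1), applied to $\mathbb{RP}^3\#\mathbb{RP}^3$, shows that the tightness hypothesis cannot be removed from Theorem \ref{intro A}. Part (3) shows that exceptional primes occur even for hyperbolic manifolds, and that every prime $p\geq5$ is exceptional for one of them. Two questions remain open. We prove no injectivity result when $N$ has two distinct prime factors, and we do not know whether the conclusion of Theorem \ref{intro A} holds on all components when $M$ is irreducible.

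The closest earlier work is that of Detcherry \cite{Det26}, and the idea of reducing modulo a prime above $p$, where threading becomes a $p$-th power, appears there. For $SL_2$, closed $M$ and large $p$, he shows that the summand of the integral skein module at an isolated character is free and that the empty link is part of a basis. This contains the $SL_2$ analogue of the implication (1)$\Rightarrow$(2) of Theorem \ref{intro B} for $k=1$. His proof of freeness relies on the Azumaya locus of Kauffman bracket skein algebras and on Reshetikhin-Turaev invariants. We use neither. Instead we show that near a tight character every classical relation among handle slides can be quantized, a method which also reaches manifolds with boundary and components of positive dimension. The module of relations that we study is a form of the first representation homology of \cite{BRY22}. Part (1) of Theorem \ref{intro C} is the $SL_3$ counterpart of the example in \cite{CL22}; see also \cite{BLP26}. The surgery in part (3) is in the spirit of Lackenby's congruence \cite{Lac96}.

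\section{$SL_3$ skein modules and the Frobenius map}

\subsection{Conventions}

We write $v=q^{1/3}$, $[n]=(q^n-q^{-n})/(q-q^{-1})$ and $\delta=[3]$, and we normalize the skein relations as in \cite{Hig24}. A crossing of sign $\pm$ equals $q^{\pm2/3}$ times its oriented smoothing plus $q^{\mp1/3}$ times the web with one source and one sink. A trivial loop is $\delta$, a bigon is $-[2]$ times an edge, and a square is the sum of its two smoothings. The skein module over a ring $\mathcal R$ with a unit $v$ is $\Sk_v(M;\mathcal R)$, and we omit $\mathcal R$ when it is $\C$. It commutes with base change and is unchanged by removing a ball from $M$. It is spanned by links, since a source and a sink can be brought together and replaced by a combination of braids on three strands.

We use the following results.
\begin{itemize}
\item The skein module of a thickened surface, and in particular of a handlebody, is free. A basis of non-elliptic diagrams is reached by resolving crossings and removing trivial loops, bigons and squares \cite{SW07}.
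\item The skein algebra of the annulus is $\mathcal R[l_+,l_-]$, where $l_\pm$ are the two oriented cores \cite{OY97}.
\item The ring $\Sk_1(M)$ is isomorphic to $\C[\Hom(\pi_1M,G)]^G$, a knot corresponding to the trace of its holonomy \cite{Sik01,Sik05}.
\end{itemize}

\subsection{The Frobenius map}

Let $e_1,e_2$ be the elementary symmetric functions of variables $\lambda=(\lambda_1,\lambda_2,\lambda_3)$ with $\lambda_1\lambda_2\lambda_3=1$. For a framed oriented knot $K$ and a polynomial $f$ in $e_1,e_2$, the threading $K^{[f]}$ is the image of $f(l_+,l_-)$ in a neighborhood of $K$. Let $P^{(N)}(e_1,e_2)=\lambda_1^N+\lambda_2^N+\lambda_3^N$.

\begin{theorem}(\cite[Theorem 1.2]{Hig24}, \cite{BH23})\label{Higgins}
Let $\zeta$ have order $N$ coprime to $6$, and let $\mathcal R\subset\C$ be a ring containing $\zeta$. For any oriented 3-manifold $M$, threading $P^{(N)}$ along all components of a link defines a linear map $F_M:\Sk_1(M;\mathcal R)\to\Sk_\zeta(M;\mathcal R)$. A knot threaded by $P^{(N)}$ can be passed through any web without changing the skein.
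\end{theorem}

Applying the theorem to the complement of a web $s$, we see that $f\cdot s=F_M(f)\cup s$ makes $\Sk_\zeta(M;\mathcal R)$ a module over $\Sk_1(M;\mathcal R)$. This structure is natural for embeddings. Since $F_M(f)=f\cdot\emptyset$, the kernel of $F_M$ is an ideal, namely the annihilator of the empty web.

Suppose that $N=p^k>1$ for a prime $p\geq5$. Then $\OO=\Z_{(p)}[\zeta]$ is a discrete valuation ring with uniformizer $\varpi=\zeta-1$ and residue field $\Fp$. We have $P^{(N)}\equiv e_1^N$ modulo $p$. Therefore
\begin{equation}\label{mod p}
\Sk_\zeta(M;\OO)/\varpi=\Sk_1(M;\Fp)\qquad\text{and}\qquad f\cdot s\equiv f^Ns \pmod \varpi.
\end{equation}

\subsection{Finite generation}

\begin{lemma}\label{finite}
The ring $\Sk_1(M;\Z[\frac16])$ is finitely generated. For $N$ and $\OO$ as above, $\Sk_\zeta(M;\OO)$ is a finitely generated $\Sk_1(M;\OO)$-module.
\end{lemma}

\begin{proof}
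Some handlebody in $M$ carries all webs, so we may assume that $M=\Sigma\times I$, where $\Sigma$ is cut into a disk by $g$ arcs. Let $V_n$ be the span of the diagrams meeting these arcs at most $n$ times. The reductions of \cite{SW07} do not increase this number. Hence $V_n$ is spanned by a subset of the basis which does not depend on the ring or on $v$. This subset is finite, because a disk has finitely many non-elliptic webs with a given boundary \cite{Kup96}. A diagram has as many sources as sinks, and these can be removed in pairs over the disk. So $V_n$ is also spanned by links meeting the arcs at most $n$ times.

Take $v=1$ and coefficients in $\Z[\frac16]$. The ring $\bigoplus V_nt^n$ is generated by $t$ and the elements $\tr(w)t^n$, where $w$ is a word of length $n$ in $x_1^{\pm1},\dots,x_g^{\pm1}$. By freeness it embeds in $\C[G^g][t]$. It is therefore a quotient of $D[t]$, where $D$ is the $\Z[\frac16]$-algebra generated by the traces of words in $2g$ generic $3\times3$ matrices. As $6$ is invertible, $D$ is the whole ring of invariants of these matrices and is finitely generated \cite{Don92}. Thus $\bigoplus V_nt^n$ is generated by $t$ and finitely many elements $K_it^{n_i}$, where $K_i$ is a knot meeting the arcs $n_i$ times. Setting $t=1$ proves the first claim.

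Now take $v=\zeta$ and coefficients in $\OO$. The commuting operators $t$ and $K_i^{[P^{(N)}]}t^{Nn_i}$ act on $\bigoplus V_nt^n$. Modulo $\varpi$ they become $t$ and $(K_it^{n_i})^N$, so the reduction is a finite module over the ring that they generate. Nakayama's lemma in each degree gives the same conclusion over $\OO$, and we again set $t=1$.
\end{proof}

\section{Relations among handle slides}

\subsection{A presentation of the skein module}

Let $M^\circ$ be $M$ if $\partial M\neq\emptyset$, and $M$ with an open ball removed otherwise. Write $M^\circ$ as a handlebody $H$ of genus $g$ with $m$ two-handles attached. Then $\pi_1M=\langle x_1,\dots,x_g\mid r_1,\dots,r_m\rangle$ and $g-m=1-\chi(M^\circ)$.

For $n=0,1,2$, let $H_n$ be obtained from $M^\circ$ by drilling out $n+1$ parallel copies of the cocore of each two-handle, lined up along a diameter of its core disk. Each $H_n$ is a handlebody containing $H$, and we identify $H_0$ with $H$. Using meridians of the copies as generators, we have
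\begin{equation*}
\pi_1H_1=\langle x,y,y'\mid y_jy_j'=r_j\rangle,\qquad
\pi_1H_2=\langle x,y,y'',y'\mid y_jy_j''y_j'=r_j\rangle .
\end{equation*}
Filling in one copy of every cocore, and sliding the others along the diameter, gives embeddings $d_0,d_1:H_1\to H_0$ and $\partial_0,\partial_1,\partial_2:H_2\to H_1$ which are the identity on $H$. The maps $d_0$ and $\partial_0$ kill the $y_j$, and the maps $d_1$ and $\partial_2$ kill the $y_j'$. The map $\partial_1$ kills the $y''_j$ and fixes the $y_j$ and $y_j'$. Up to isotopy,
\begin{equation}\label{simplicial}
d_0\partial_0=d_0\partial_1,\qquad d_1\partial_0=d_0\partial_2,\qquad d_1\partial_1=d_1\partial_2 .
\end{equation}
We use the same names for the induced maps, and we put $d=d_0-d_1$.

\begin{lemma}\label{presentation}
Over any ring, $\Sk_v(M)$ is the cokernel of $d:\Sk_v(H_1)\to\Sk_v(H_0)$, and $d\circ(\partial_0-\partial_1+\partial_2)=0$.
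\end{lemma}

\begin{proof}
Webs and skein relations can be pushed off the cocores. A generic isotopy crosses the cocores finitely many times, and each crossing is a handle slide, which replaces a web in $H$ by its band sum with a meridian of a cocore. Let $w\subset H_1$ be the band sum with a meridian of the first copy only. Then $d_0w$ is the web before the slide and $d_1w$ is the web after it. Conversely, $d_0w$ and $d_1w$ are isotopic in $M$ for every $w$. The last claim follows from (\ref{simplicial}).
\end{proof}

\subsection{Relations which can be quantized}

Put $A_n=\Sk_1(H_n;\Z[\frac16])$ and $R_n=\C[\Hom(\pi_1H_n,G)]$. Then $A_n\subset A_n\otimes\C=R_n^G$. The inclusion $H\subset H_1$ gives $A_0\subset A_1$ and $R_0\subset R_1$. Let $\fa,\fb\subset A_1$ and $\fA,\fB\subset R_1$ be the kernels of $d_0$ and $d_1$. Writing $z=d_0z+(z-d_0z)$, we find that the kernel of $d$ on $A_1$ is
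\begin{equation}\label{cycles}
A_0\oplus(\fa\cap\fb).
\end{equation}

Call an element of $A_1$ \emph{liftable} if it is the value at $v=1$ of an element of $\Sk_v(H_1;\Z[\frac16][v^{\pm1}])$ killed by $d$. The liftable elements form a $\Z[\frac16]$-module containing $A_0$. We describe three further families of them.

\smallskip
\emph{Pairs of slides.} Let $\mathfrak c=\partial_1(\ker\partial_0\cap\ker\partial_2)$, the kernels being taken in $A_2$. This is an ideal of $A_1$, because $\partial_1$ is a surjective ring map. It lies in $\fa\cap\fb$ by (\ref{simplicial}), and it is liftable by Lemma \ref{presentation}. Write an element of $\fA$ as $\alpha(x,y)$ and an element of $\fB$ as $\beta(x,y')$. The function $\alpha(x,y)\beta(x,y')\in R_2$ is killed by $\partial_0$ and $\partial_2$, and $\partial_1$ sends it to $\alpha\beta$. If $\alpha,\beta\in A_1$, it lies in $A_2$. Since taking $G$-invariants is exact, we get
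\begin{equation}\label{koszul}
\fa\fb\subset\mathfrak c\qquad\text{and}\qquad(\fA\fB)^G\subset\mathfrak c\otimes\C .
\end{equation}

\smallskip
\emph{Sweeping a torus.} Consider an isotopy of a framed link in $M^\circ$ which ends where it began. Let $z$ be the sum of the webs $w\subset H_1$ attached to its handle slides in the proof of Lemma \ref{presentation}. The sum $dz$ telescopes to zero for every $v$, so $z$ and $z-d_0z$ are liftable.

Let $\gamma$ be an oriented essential simple closed curve on a boundary torus $T$. Push $\gamma$ into a collar of $T$, give it the surface framing, and translate it once around the torus. Let $\kappa_e\in\pi_1H$ represent it just before the $e$-th slide. The web attached to that slide is a knot in the class $\kappa_e\mu_e$, where $\mu_e$ is a conjugate of some $y_j^{\pm1}$. Hence
\begin{equation*}
\varphi_\gamma=\sum_e\big(\tr(\kappa_e\mu_e)-\tr(\kappa_e)\big)\in\fa\cap\fb
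\end{equation*}
is liftable.

\smallskip
\emph{Sweeping the sphere.} Suppose that $M$ is closed. Take a knot in a class $w\in\pi_1H$ which meets a collar of the sphere $\partial M^\circ$ in a single arc, running from pole to pole. Rotate this arc once about the polar axis. The isotopy takes place in a ball of $M$, where the framing of an arc is an isotopy invariant, so the framed knot returns to itself. Just before the $e$-th slide its class is $w\kappa_e$, with $\kappa_e\in\pi_1H$ independent of $w$, and the attached web has class $w\kappa_e\mu_e$. Define a matrix valued function on $\Hom(\pi_1H_1,G)$ by
\begin{equation*}
\Phi=\sum_e(\kappa_e\mu_e-\kappa_e).
\end{equation*}
We have $d_0\mu_e=1$ and $d_1(\kappa_e\mu_e)=\kappa_{e+1}$, and the sequence $\kappa_e$ begins and ends at $1$. So the entries of $\Phi$ lie in $\fA\cap\fB$, and $\tr(w\Phi)$ is liftable.

\smallskip
In both sweeps we may add any stationary link in $H$ outside the collar. This multiplies the resulting element by the class of that link. Let $\fl\subset\fa\cap\fb$ be the $A_0$-module generated by $\mathfrak c$, the $\varphi_\gamma$ and, when $M$ is closed, the $\tr(w\Phi)$. We have shown the first part of the following lemma.

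\begin{lemma}\label{liftable}
All elements of $A_0+\fl$ are liftable. The $A_0$-module $\mathcal Q=(\fa\cap\fb)/\fl$ is finitely generated.
\end{lemma}

\begin{proof}
The ring $A_1$ is noetherian by Lemma \ref{finite}. So $(\fa\cap\fb)/\fa\fb$ is finitely generated over $A_1/\fa=A_0$, and it surjects onto $\mathcal Q$ by (\ref{koszul}).
\end{proof}

\subsection{Relations near a tight character}

\begin{proposition}\label{support}
If $\rho$ is tight, then some $u\in A_0$ with $u(\rho)\neq0$ annihilates $\mathcal Q$.
\end{proposition}

\begin{proof}
View $\rho$ as a point of the smooth variety $\Hom(\pi_1H_1,G)$ at which $y=y'=1$. Let $\mathfrak L\subset\fA\cap\fB$ be the ideal of $R_1$ generated by $\fA\fB$, the $\varphi_\gamma$ and, when $M$ is closed, the entries of $\Phi$. We first show that $\mathfrak L$ and $\fA\cap\fB$ agree in the local ring at $\rho$.

The differentials at $\rho$ of the elements of $\fA$ are the forms $\sum_j\tr(\xi_j\,dy_j)$ with $\xi_j\in\mathfrak{sl}_3$. We identify this space with the cellular chain group $C_2(M^\circ;\Ad\rho)$ of the handle decomposition. It contains $H_2(M^\circ;\Ad\rho)$, since there are no three-handles. As $\rho(\mu_e)=1$, the differential of $\varphi_\gamma$ is $\sum_e\tr(\rho(\kappa_e)\,d\mu_e)$. This sum has one term for each point where $T$ meets a cocore, with the sign of that intersection, and its coefficient is the holonomy of $\gamma$ based at that point. It is therefore the cellular cycle of $T$ with coefficient the traceless part of $\rho(\gamma)$. In the same way, for a constant $\xi\in\mathfrak{sl}_3$ the differential of $\tr(\xi\Phi)$ is the cycle of the boundary sphere with coefficient $\xi$.

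Let $c$ be the dimension of the span of all these cycles, and let $h=\dim H^0(M;\Ad\rho)$. If $\rho(\gamma)$ is regular, the traceless parts of $\rho(\gamma)$ and $\rho(\gamma^{-1})$ are independent, so each torus contributes a two-dimensional subspace of $H_2(\partial M^\circ;\Ad\rho)$. The sphere, if present, contributes an eight-dimensional one. The kernel of the map to $H_2(M^\circ;\Ad\rho)$ is the image of $H_3(M^\circ,\partial M^\circ;\Ad\rho)$, which has dimension $h$. Thus $c\geq 8-h$ if $M$ is closed, and $c\geq2n_T-h$ otherwise. Since $\dim(G\cdot\rho)=8-h$, tightness gives in both cases
\begin{equation}\label{dimension}
\dim_\rho\Hom(\pi_1M,G)\leq 8g-(8m-c).
\end{equation}

Now localize at $\rho$. Choose $\varphi_1,\dots,\varphi_c\in\mathfrak L$ with independent differentials, and complete them by $a_1,\dots,a_{8m-c}$ to a minimal set of generators of $\fA$. The ring $R_1/\fB$ is regular of dimension $8g$. Its quotient by the $a_i$ is $R_1/(\fA+\fB)$, the local ring of $\Hom(\pi_1M,G)$. By (\ref{dimension}), the $a_i$ form a regular sequence in $R_1/\fB$. Suppose that $\sum f_i\varphi_i+\sum g_ia_i\in\fB$. Then $\sum g_ia_i\in\fB$, so there is an antisymmetric matrix $(g_{ij})$ with $g_i-\sum_jg_{ij}a_j\in\fB$ for all $i$. It follows that $\sum g_ia_i\in\fA\fB$. This proves the local equality.

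The annihilator of $(\fA\cap\fB)/\mathfrak L$ is thus a $G$-stable ideal whose zero set misses the orbit of $\rho$. That orbit is closed, so the annihilator contains an invariant $u$ with $u(\rho)\ne0$. It also contains $\fA$, so we can replace $u$ by $d_0u\in R_0^G$.

Finally we check that $\mathfrak L^G\subset\fl\otimes\C$. Since $R_1=R_0\oplus\fA$, the ideal $\mathfrak L$ is the sum of $\fA\fB$, the modules $R_0\varphi_\gamma$, and the set of all $\tr(\Psi\Phi)$ with $\Psi$ a matrix over $R_0$. Averaging over $G$, we may take the coefficients of the $\varphi_\gamma$ invariant and $\Psi$ equivariant. By Procesi's theorem \cite{Pro76}, an equivariant $\Psi$ is an $R_0^G$-linear combination of words $w$. Together with (\ref{koszul}) this gives the inclusion. So $u$ annihilates $\mathcal Q\otimes\C$. The annihilator of a finitely generated module commutes with flat base change, and hence $u$ can be chosen in the annihilator of $\mathcal Q$ in $A_0$.
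\end{proof}

\section{Injectivity of the Frobenius map}

Put $B=\Sk_1(M;\Z[\frac16])$, and fix generators $u_1,\dots,u_r$ of the annihilator of $\mathcal Q$ in $A_0$. We also write $u_i$ for their images in $B$. At every tight character some $u_i$ is nonzero.

We need two standard facts about a finitely generated $\Z[\frac16]$-algebra $D$ \cite[6.9.2 and 9.7.7]{EGA}. For almost all primes $p$, a given finitely generated $D$-module becomes free over $\Z_{(p)}$ after tensoring with $\Z_{(p)}$. If $D\otimes\Q$ is reduced, then $D/p$ is reduced for almost all $p$.

\subsection{Torsion in the integral skein module}

\begin{proposition}\label{torsion}
Let $p\geq5$ be a prime such that $B$ has no $p$-torsion, and let $N=p^k>1$. If $s\in\Sk_\zeta(M;\OO)$ and $\varpi s=0$, then $u_i\cdot s=0$ for all $i$.
\end{proposition}

\begin{proof}
Lift $s$ to $\tilde s\in\Sk_\zeta(H_0;\OO)$. By Lemma \ref{presentation}, $\varpi\tilde s=dz$ for some $z\in\Sk_\zeta(H_1;\OO)$. The reduction $\bar z\in A_1/p$ satisfies $d\bar z=0$. The cokernel $B$ of $d:A_1\to A_0$ has no $p$-torsion, so $\bar z$ is the reduction of some $z_0\in A_1$ with $dz_0=0$. By (\ref{cycles}) we have $u_i^Nz_0\in A_0+\fl$, and this element is liftable by Lemma \ref{liftable}. Specializing a lift at $v=\zeta$ gives $z'\in\Sk_\zeta(H_1;\OO)$ with $dz'=0$ whose reduction is $u_i^N\bar z$.

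By (\ref{mod p}), $u_i\cdot z$ has the same reduction. Write $u_i\cdot z=z'+\varpi z''$. The action of $u_i$ commutes with $d_0$ and $d_1$, since both embeddings fix $H$. Therefore
\begin{equation*}
\varpi\,(u_i\cdot\tilde s)=d(u_i\cdot z)=\varpi\,dz''.
\end{equation*}
The module $\Sk_\zeta(H_0;\OO)$ is free, so $u_i\cdot\tilde s=dz''$, and $u_i\cdot s=0$.
\end{proof}

\subsection{The kernel at tight characters}

\begin{theorem}\label{kernel}
For almost all primes $p$ and all $N=p^k>1$, the kernel of $F_M:\Sk_1(M)\to\Sk_\zeta(M)$ vanishes on every irreducible component of $X(M)$ containing a tight character.
\end{theorem}

\begin{proof}
Let $B'$ be the quotient of $B$ by its nilradical. Take $p\geq5$ such that $B$ has no $p$-torsion, $B'/p$ is reduced, and every $B'[1/u_i]\otimes\Z_{(p)}$ is free over $\Z_{(p)}$. Fix $u=u_i$, and put $D=B[1/u]\otimes\OO$ and $D'=B'[1/u]\otimes\OO$. Let $I\subset D$ be the annihilator of $\emptyset$ in $\Sk_\zeta(M;\OO)[1/u]$.

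This module is torsion free over $\OO$ by Proposition \ref{torsion}. Hence $\varpi f\in\sqrt I$ implies $f\in\sqrt I$. The kernel of $D\to D'$ is nilpotent, so the image $J$ of $\sqrt I$ in $D'$ has the same property. By (\ref{mod p}), every $f\in I$ satisfies $f^N\in\varpi D$. As $D'/\varpi$ is reduced, we get $J\subset\varpi D'$, and so $J=\varpi J$. But $D'$ is free over $\OO$, which forces $J=0$. Thus $I$ is nilpotent.

Since $\C$ is flat over $\OO$, the kernel of $F_M$ over $\C$ becomes nilpotent when $u_i$ is inverted. It therefore vanishes on the union of the open sets $\{u_i\neq0\}$, which contains all tight characters.
\end{proof}

Theorem \ref{intro A} follows at once.

\begin{corollary}\label{hyperbolic}
Suppose that the interior of $M$ is hyperbolic of finite volume, and let $\rho$ be the symmetric square of the holonomy. For almost all $p$ and all $N=p^k>1$, we have $F_M(f)\neq0$ whenever $f$ is not identically zero on the component of $X(M)$ through $\rho$.
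\end{corollary}

\begin{proof}
The representation $\rho$ is irreducible, and nontrivial peripheral elements go to regular unipotent matrices. The module $\Ad\rho$ is the sum of the irreducible $SL_2$-modules of dimensions $3$ and $5$. By \cite[Theorem 0.1]{MP12},
\begin{equation*}
\dim H^1(M;\Ad\rho)=\tfrac12\dim H^1(\partial M;\Ad\rho)=2n_T.
\end{equation*}
So the tangent space of $\Hom(\pi_1M,G)$ at $\rho$ has dimension $8+2n_T$. Since $\chi(M)=0$, the representation is tight.
\end{proof}

\subsection{When the Frobenius map is an isomorphism}

\begin{lemma}\label{rigid}
If $M$ is closed and $X(M)$ is finite and reduced, then $H^1(M;\Ad\rho)=0$ for every semisimple $\rho$.
\end{lemma}

\begin{proof}
We have $b_1(M)=0$, for otherwise there are infinitely many abelian characters. So any deformation of $\rho$ in $GL_3(\C[t]/t^n)$ has determinant $1$. It defines a ring map $\Sk_1(M)\to\C[t]/t^n$, which takes values in $\C$ because $\Sk_1(M)$ is a product of copies of $\C$. Thus traces are constant in every such deformation.

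Let $V_i$ be the irreducible summands of $\rho$, and let $J$ be the kernel of $\rho$ on the group algebra $\C[\pi_1M]$. A class in $H^1(M;\Hom(V_j,V_i))$ is represented by a derivation $\eta:\C[\pi_1M]\to\Hom(V_j,V_i)$. If the class is nonzero, then $\eta(J)\neq0$, since $\C[\pi_1M]/J$ is semisimple. As $\eta|_J$ is a bimodule map to a simple bimodule, it is then surjective.

Suppose that such a nonzero class exists with $i=j$. In the deformation $\rho+t\eta$, an element $x\in J$ with $\eta(x)=1$ has trace $t\dim V_i$, a contradiction. Hence $H^1(M;\End V_i)=0$ for all $i$, and $H^2(M;\End V_i)=0$ by Poincar\'e duality.

Now suppose that a nonzero class $\eta_+$ exists with $V_i\not\cong V_j$. The groups $H^0$ and $H^3$ with coefficients in $\Hom(V_j,V_i)$ vanish and $\chi(M)=0$, so $H^2$ is nonzero. By duality there is a nonzero class $\eta_-\in H^1(M;\Hom(V_i,V_j))$. The obstruction to extending $\rho+t(\eta_++\eta_-)$ to $\C[t]/t^3$ lies in the second cohomology of $\pi_1M$ with coefficients in $\End V_i\oplus\End V_j$. This group injects into that of $M$, so an extension exists. For $x,x'\in J$, the trace of $xx'$ in it is
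\begin{equation*}
t^2\big(\tr \eta_+(x)\eta_-(x')+\tr\eta_-(x)\eta_+(x')\big).
\end{equation*}
The two simple bimodules are not isomorphic, so $(\eta_+,\eta_-)$ maps $J$ onto their direct sum. The trace can therefore be made nonzero, again a contradiction.
\end{proof}

\begin{theorem}\label{isomorphism}
For closed $M$, the three conditions of Theorem \ref{intro B} are equivalent.
\end{theorem}

\begin{proof}
Assume (1). By Lemma \ref{rigid}, the tangent space of $\Hom(\pi_1M,G)$ at a semisimple $\rho$ is that of its orbit, so all characters are tight. The $u_i$ then generate the unit ideal of $B\otimes\Q$. For almost all $p$ they generate the unit ideal of $B\otimes\Z_{(p)}$, this ring is free of finite rank over $\Z_{(p)}$, and $B/p$ is reduced. For such $p$, the module $\Sk_\zeta(M;\OO)$ is torsion free by Proposition \ref{torsion} and finitely generated over $\OO$ by Lemma \ref{finite}. So $F_M$ is a map between free $\OO$-modules of finite rank. By (\ref{mod p}), its reduction is the map $f\mapsto f^N$ on a finite product of finite fields, which is bijective. This proves (2).

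Clearly (2) implies (3). If (3) holds, then by (\ref{mod p}) every element of $B/p$ is a $p$-th power for infinitely many $p$. The module of differentials $\Omega_B$ thus satisfies $\Omega_B/p=0$ for infinitely many $p$. By generic freeness $\Omega_B\otimes\Q=0$, so $B\otimes\Q$ is a finite product of fields. This is (1).
\end{proof}

\section{Elements of the kernel}

In this section the ground ring is $\C$, and $\zeta$ has any order $N>1$ coprime to $6$. Then $[n]\neq0$ for $0<n<N$, and $[N]=0$. We regard $f\in\C[e_1,e_2]$ as a symmetric function of $\lambda$, or as a class function on $G$. For a knot $K$, let $f(K)\in\Sk_1(M)$ be the function $\rho\mapsto f(\rho(K))$. The Frobenius map of the annulus is the ring map $f(\lambda)\mapsto f(\lambda^N)$, so
\begin{equation*}
F_M(f(K))=K^{[f(\lambda^N)]}.
\end{equation*}

\subsection{Connected sums}

Let $h_n$ be the complete symmetric function of degree $n$, and let $\mathfrak j\subset\C[e_1,e_2]$ be the ideal generated by $h_{N-2}$ and $h_{N-1}$.

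\begin{lemma}\label{fusion}
If $f$ vanishes on the center of $G$, then $f(\lambda^N)\in\mathfrak j$.
\end{lemma}

\begin{proof}
Induction on $n\geq3$ gives $\lambda_i^n=h_{n-2}\lambda_i^2+(h_{n-1}-e_1h_{n-2})\lambda_i+h_{n-3}$. Modulo $\mathfrak j$, all three $\lambda_i^N$ are therefore equal to $h=h_{N-3}$, and $h^3=1$. Then $f(\lambda^N)$ is a polynomial in $h$ which vanishes at the cube roots of unity, so it is zero modulo $\mathfrak j$. This computation takes place in the ring generated by the $\lambda_i$, which is faithfully flat over $\C[e_1,e_2]$, and the lemma follows.
\end{proof}

\begin{lemma}\label{sphere}
Let $K_1,K_2\subset M_1\#M_2$ be knots on opposite sides of the separating sphere. If $a,b\in\mathfrak j$, then $K_1^{[a]}\cup K_2^{[b]}=0$ in $\Sk_\zeta(M_1\#M_2)$.
\end{lemma}

\begin{proof}
Put $n=N-2$. The symmetrizer on $k$ parallel strands is defined at $\zeta$ for $k<N$, and its closure in the annulus is $h_k$. The symmetrizer on $n+1$ strands absorbs the one on $n$ strands. So $K_1^{[a]}$ and $K_2^{[b]}$ are both combinations of skeins containing a symmetrizer on $n$ strands. Bring these two symmetrizers to opposite sides of the sphere, inside a ball meeting it in a disk. In this ball the skein is the cap followed by the cup, an element $E\in\End(W\otimes W^*)$, where $W$ is the image of the symmetrizer.

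Let $C\in\End(W\otimes W^*)$ be the identity encircled by one loop. Over $\C(v)$, webs describe the representations of the quantum group \cite{Kup96}. The module $W\otimes W^*$ is the sum of the irreducible modules whose highest weights are $j$ times the highest root, for $0\leq j\leq n$. On the $j$-th summand $C$ acts by $c_j=q^{2j+2}+1+q^{-2j-2}$, and
\begin{equation*}
c_0-c_j=-(q-q^{-1})^2[j][j+2].
\end{equation*}
The element $E$ is $[n+1][n+2]/[2]$ times the projection onto the summand with $j=0$. Consequently
\begin{equation*}
\prod_{j=1}^n(C-c_j)=(-1)^n(q-q^{-1})^{2n}\,([n]!)^2\,E .
\end{equation*}
Web spaces are free and neither side has a pole at $\zeta$, so this identity holds at $\zeta$. There the coefficient of $E$ is nonzero.

In $M_1\#M_2$, each encircling loop bounds a disk on the far side of a parallel copy of the sphere, and this disk misses the rest of the skein. So $C$ may be replaced by $\delta=c_0$. The left side then vanishes, since $c_0-c_n$ is divisible by $[N]$.
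\end{proof}

\begin{theorem}\label{sum}
Let $K_1,K_2$ be as in Lemma \ref{sphere}, and let $f_1,f_2$ vanish on the center of $G$. Then $f_1(K_1)f_2(K_2)\in\ker F_{M_1\#M_2}$. If both $\pi_1M_i$ have a noncentral semisimple representation, this element can be chosen so that it is not nilpotent.
\end{theorem}

\begin{proof}
The first claim combines Lemmas \ref{fusion} and \ref{sphere}. Let $\rho_i$ be semisimple and noncentral. By Kolchin's theorem its image contains an element with two distinct eigenvalues. So we can choose $K_i$ and $f_i$ with $f_i(\rho_i(K_i))\ne0$. The product is then nonzero at the representation $\rho_1*\rho_2$ of the free product.
\end{proof}

\subsection{Lens spaces}

Let $K$ be the core of a solid torus $V$. Let $K_{n,r}\subset\partial V$ be the torus knot winding $n$ times along $K$ and $r$ times around it, with the surface framing. The lens space $L=L(3N,2)$ is obtained from $V$ by attaching a two-handle along $K_{3N,2}$ and then a ball.

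\begin{lemma}\label{lens}
There are a class function $Q$ and a constant $Q_0\neq0$ such that $Q(K)\in\ker F_L$, and $Q(\lambda)=Q_0$ whenever $\lambda_1^3=\lambda_2^3=\lambda_3^3=1$.
\end{lemma}

\begin{proof}
Let $\theta=(1,0,-1)$ be the Weyl vector, so that $|\theta|^2=2$, and let $\Delta=\sum_{w\in S_3}\operatorname{sgn}(w)\lambda^{w\theta}$. The cabling formula of Rosso-Jones \cite{RJ93}, in the form of \cite[Theorem 13]{MM08}, computes $K_{n,r}^{[f]}$ in $\Sk_v(V)$ for $f=e_1^j$. One expands $f(\lambda^n)$ in irreducible characters and multiplies the one of highest weight $\nu$ by $q^{(r/n)(|\nu+\theta|^2-|\theta|^2)}$. If $f=\sum f_\mu\lambda^\mu$, the Weyl character formula turns this into
\begin{equation*}
\Delta\cdot K_{n,r}^{[f]}=\sum_{w,\mu}\operatorname{sgn}(w)\,f_\mu\, q^{rn|\mu|^2+2r(\mu,w\theta)}\lambda^{n\mu+w\theta}.
\end{equation*}
Take $n=3N$, $r=2$ and $v=\zeta$. Since $3|\mu|^2$ is an integer, $q^{rn|\mu|^2}=1$. Putting $b_w(\lambda)=\sum_iq^{4(w\theta)_i}\lambda_i^3$, we obtain
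\begin{equation*}
\Delta\cdot K_{3N,2}^{[e_1^j]}=\sum_w\operatorname{sgn}(w)\,\lambda^{w\theta}\,b_w(\lambda^N)^j .
\end{equation*}
Write $\prod_w(Y-b_w(\lambda))=\sum_jQ^{(j)}(\lambda)Y^j$. The $Q^{(j)}$ are symmetric, and the last formula gives $\sum_jQ^{(j)}(K)\cdot K_{3N,2}^{[e_1^j]}=0$ in $\Sk_\zeta(V)$.

In $L$ the framed knot $K_{3N,2}$ bounds a disk, so $K_{3N,2}^{[e_1^j]}=\delta^j\emptyset$. Hence $Q(K)\cdot\emptyset=0$ for $Q=\prod_w(\delta-b_w)$. When all $\lambda_i^3=1$, each factor of $Q$ equals
\begin{equation*}
q^2+q^{-2}-q^4-q^{-4}=-(q-q^{-1})(q^3-q^{-3}),
\end{equation*}
which is not zero.
\end{proof}

\begin{theorem}\label{zero}
The empty web vanishes in $\Sk_\zeta(L\#L)$, and $F_{L\#L}=0$.
\end{theorem}

\begin{proof}
Let $K_1,K_2$ be the cores in the two summands. Removing a ball from $L$ does not change its skein module, so the ideal $\ker F_{L\#L}$ contains $Q(K_1)$ and $Q(K_2)$. The function $Q_0-Q$ vanishes on the center. By Theorem \ref{sum} the ideal also contains $(Q_0-Q(K_1))(Q_0-Q(K_2))$. It therefore contains the nonzero constant $Q_0^2$.
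\end{proof}

\subsection{Hyperbolic manifolds}

We need a Cayley-Hamilton identity of the kind used in \cite{BH23}. Consider skeins in a thickened annulus with one incoming endpoint on one side and one outgoing endpoint on the other. They form an algebra under concatenation, whose unit is the straight strand. Let $Y$ be the strand winding once in the direction of $l_+$, and let $l_\pm$ now denote the cores passing over the straight strand. These three elements commute.

\begin{lemma}\label{twist}
At $v=\zeta$, the element $Y^{3N}-1$ lies in the ideal generated by $P^{(N)}(l_+,l_-)$ and $P^{(N)}(l_-,l_+)$.
\end{lemma}

\begin{proof}
Resolve the crossing in $l_+$ and in $l_-$. For a sign $\epsilon$ we get
\begin{equation*}
l_+=v^{2\epsilon}Y+v^{-\epsilon}\Theta,\qquad l_-=v^{-2\epsilon}Y^{-1}+v^{\epsilon}\Theta',
\end{equation*}
where $\Theta$ and $\Theta'$ each consist of a core circle with two legs. Sliding one vertex around the circle shows that $\Theta'=Y\Theta$. Eliminating $\Theta$, we find that $y=v^{2\epsilon}Y$ satisfies $y^3-l_+y^2+l_-y-1=0$. Passing to $N$-th powers of the roots gives
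\begin{equation*}
y^{3N}-P^{(N)}(l_+,l_-)\,y^{2N}+P^{(N)}(l_-,l_+)\,y^N-1=0,
\end{equation*}
and $y^N=Y^N$ at $\zeta$.
\end{proof}

\begin{theorem}\label{hyperbolic example}
There are a closed hyperbolic 3-manifold $M$ and a semisimple $\rho$ with $H^1(M;\Ad\rho)=0$ such that $F_M$ kills the idempotent of the isolated point $[\rho]\in X(M)$.
\end{theorem}

\begin{proof}
Let $\omega$ be a primitive cube root of unity, and let $\rho$ send the generator $K$ of $\pi_1L$ to $\operatorname{diag}(1,\omega,\omega^2)$. By Myers' theorem \cite{Mye93}, $K$ is homotopic to a knot whose exterior $E$ is hyperbolic. Let $\mu,\ell\subset\partial E$ be a meridian and a longitude. Let $M_k$ be the filling of $E$ along $\mu+k\ell$, so that $M_0=L$. We take $k$ divisible by $3N$. Then $\rho$ defines a representation of $\pi_1M_k$.

Let $\fm\subset\Sk_1(E)$ be the maximal ideal of $\rho$. It contains $\tr\ell$ and $\tr\ell^{-1}$. The module $\Sk_\zeta(M_k)$ is the quotient of $\Sk_\zeta(E)$ by the handle slides along $\mu+k\ell$. This curve is obtained from $\mu$ by $k$ Dehn twists in an annulus parallel to $\ell$, which we choose away from the point where the sliding band is attached. So a slide along $\mu+k\ell$ differs from the corresponding slide along $\mu$ only in a thickening of that annulus, where a straight strand is replaced by $Y^{\pm k}$. By Lemma \ref{twist} the two agree modulo $\fm\Sk_\zeta(E)$. It follows that
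\begin{equation*}
\Sk_\zeta(M_k)/\fm\Sk_\zeta(M_k)=\Sk_\zeta(L)/\fm\Sk_\zeta(L)
\end{equation*}
as quotients of $\Sk_\zeta(E)$. The empty web vanishes on the right, because $Q(K)$ annihilates it and $Q(\rho(K))=Q_0\neq0$. Hence $\emptyset\in\fm\Sk_\zeta(M_k)$.

For large $k$, the manifold $M_k$ is hyperbolic \cite{Thu79}. It also has $b_1(M_k)=0$, since $b_1(E)=1$. The module $\Ad\rho$ is the sum of a trivial module and of rank one modules on which $\ell$ acts nontrivially. With coefficients in one of the latter, $\partial E$ and the filling solid tori are acyclic. The first cohomology of $M_k$ then equals that of $E$ and of $L$, which is zero. So $H^1(M_k;\Ad\rho)=0$, and $[\rho]$ is a tight, isolated and reduced point of $X(M_k)$ \cite{LM85}. Its idempotent $e\in\Sk_1(M_k)$ is nonzero and is annihilated by $\fm$. Therefore $F_{M_k}(e)=e\cdot\emptyset=0$.
\end{proof}

\end{document}
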